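\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathbf i}\newcommand{\jj}{\mathbf j}\newcommand{\kk}{\mathbf k}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\gabc}{g_{abc}}\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}\newcommand{\KK}{\mathcal K}\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\scal}{scal}\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dirac eigenvalues and spectral isolation]{Smallest Dirac eigenvalues and spectral isolation of homogeneous 3-spheres}
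\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every left-invariant metric on $S^3$ or $\SO(3)$ which is not a Berger metric is locally determined by its Dirac spectrum among all Riemannian metrics, homogeneous or not. We also find the exact range of validity of the formulas for the smallest eigenvalue of $D^2$ which Kling and Schueth obtained for positive scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of the Dirac operator $D$ of a closed Riemannian spin manifold does not determine the metric in general. For instance, Boldt and Lauret \cite{BL} found nonisometric Dirac isospectral lens spaces. Positive results usually concern a restricted class of manifolds, to which both of the manifolds being compared must belong.

One such class consists of the homogeneous metrics on $S^3\subset\mathbb H$ and on $\SO(3)=S^3/\{\pm1\}$. Up to isometry, these are the left-invariant metrics $\gabc$ with orthonormal basis $\{a\ii,b\jj,c\kk\}$, where
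$$a\ge b\ge c>0.$$
If two of the parameters agree, then $\gabc$ is a Berger metric, and its Dirac spectrum is known from Hitchin \cite{Hi} and B\"ar \cite{Ba}. Lauret \cite{La} and Lin, Schmidt, and Sutton \cite{LSS} proved that the Laplace spectrum distinguishes the metrics $\gabc$ from each other. Kling and Schueth \cite{KS} did the same for the Dirac operator, and Henkel and Lauret \cite{HL} recently treated the Laplacian on $1$-forms.

Let $D^{\alpha_0}$ and $D^{\alpha_1}$ be the Dirac operators of the trivial and the nontrivial spin structure of $\SO(3)$. Write $\lambda_{\min}$ for the smallest absolute value of an eigenvalue, and put
$$s=a+b+c,\qquad C=\frac12\Bigl(\frac{ab}c+\frac{bc}a+\frac{ca}b\Bigr),\qquad \mu=s-C.$$
The other main result of \cite{KS} is that $\scal>0$ implies $\lambda_{\min}(D)=\lambda_{\min}(D^{\alpha_1})=\mu$ and $\lambda_{\min}(D^{\alpha_0})=C$. As explained there, no formula with finitely many cases can cover all metrics.

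We extend both results of \cite{KS}. Our first theorem replaces $\scal>0$ by conditions which are necessary and sufficient.

\begin{theorem}\label{thm:first}
Let $a\ge b\ge c>0$. Let $\nu_0$ be the positive root of $x^3-4(a^2+b^2+c^2)x-16abc$, and let
$$\nu_1=-a+b+c+2\sqrt{a^2+b^2+c^2+ab-bc+ca}.$$
Then
\begin{align*}
\lambda_{\min}(D)=|\mu|&\iff 2C\le s+\min\{\nu_0,\nu_1\},\\
\lambda_{\min}(D^{\alpha_0})=C&\iff 2C\le\nu_0,\\
\lambda_{\min}(D^{\alpha_1})=|\mu|&\iff 2C\le s+\nu_1.
\end{align*}
If the respective inequality is strict, the smallest eigenvalue of the squared operator has multiplicity $2$, except on the round $S^3$, where it has multiplicity $4$.

For fixed $a\ge b$, the values $c\in(0,b]$ with $\ker D\ne0$ form an infinite sequence tending to $0$. The largest one is given by $c^{-1/2}=a^{-1/2}+b^{-1/2}$.
\end{theorem}

For example, let $(a,b,c)=(1,1,1/T)$ with $T\ge1$. Then $\scal>0$ means $T<2$, while the three formulas hold up to $T\approx4.84$, $T=\sqrt6$, and $T\approx5.48$, respectively.

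In our second theorem, the metric with which $\gabc$ is compared need not have any symmetry.

\begin{theorem}\label{thm:isol}
Let $M$ be $S^3$ or $\SO(3)$, with any spin structure, and let $a>b>c>0$. Then $\gabc$ has a $C^\infty$-neighborhood in the space of all Riemannian metrics on $M$ in which every metric with the same spectrum of $D^2$ is isometric to $\gabc$.
\end{theorem}

There is no condition on the curvature or on the distance from the round metric. We do not know whether the theorem holds for all Berger metrics, nor whether the restriction to a neighborhood can be dropped.

For the Laplacian, local results of this kind were proved for flat metrics by Kuwabara \cite{Ku} and for hyperbolic metrics by Sharafutdinov \cite{Sh}. As in \cite{Sh}, we use heat invariants to pass from a sequence of isospectral metrics to an infinitesimal deformation $h$. Following Guillemin and Kazhdan \cite{GK}, we then study the integrals of $h$ over closed geodesics. Two difficulties arise here. First, closed geodesics come in families, and the first variation of the wave trace sees only the mean of these integrals over a family. We use the second variation, which sees their squares. Second, the geodesic flow is that of the Euler top, so it is integrable and the methods for Anosov flows do not apply. We use its separatrices instead, combining the Poincar\'e--Melnikov integrals and Kovalevskaya exponents of rigid body dynamics (see \cite{Ko}) with commutative algebra.

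Section~\ref{sec:prelims} describes the Dirac operator and the geodesic flow of $\gabc$. Theorem~\ref{thm:first} is proved in Section~\ref{sec:smallest}. In Section~\ref{sec:xray} we study integrals over closed geodesics, and in Section~\ref{sec:isol} we deduce Theorem~\ref{thm:isol}.

\section{Preliminaries}\label{sec:prelims}

\subsection{The Dirac operator}
We recall the following from \cite{Ba} and \cite[Section 2]{KS}. Let $\pi=\pi_n$ be the representation of $S^3\cong\SU(2)$ on $V_n=S^n\C^2$, and let $\Sigma_3$ be the spinor module, with $e_1e_2e_3=-1$. The $L^2$-spinors on $S^3$ form the Hilbert sum of the spaces $V_n\otimes\Hom(V_n,\Sigma_3)$, $n\ge0$. On the $n$-th summand, $D=\mathrm{Id}\otimes(D_n'-C)$, where
$$D'_n=aT_1+bT_2+cT_3,\qquad T_1f=-e_1\cdot f\circ\pi_*(\ii),$$
and $T_2,T_3$ are defined likewise using $e_2,\jj$ and $e_3,\kk$. The even $n$ make up $D^{\alpha_0}$, and the odd $n$ make up $D^{\alpha_1}$.

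Each $T_\ell$ is self-adjoint, with double eigenvalues $-n,-n+2,\dots,n$. From $e_1e_2=e_3$, $[\ii,\jj]=2\kk$, and the value of the Casimir operator we get
\begin{equation}\label{eq:anti}
T_1T_2+T_2T_1=2T_3\ \text{ (and cyclically)},\qquad T_1^2+T_2^2+T_3^2=n(n+2).
\end{equation}
These are the relations of the anticommutator spin algebra \cite{AK}. They immediately give:

\begin{lemma}\label{lem:UW}
Let $N=n+1$, $U=T_2+T_3$, and $W=T_2-T_3$. Then $U$ anticommutes with $T_1-1$, $W$ anticommutes with $T_1+1$, and
$$U^2=N^2-(T_1-1)^2,\qquad W^2=N^2-(T_1+1)^2.$$
In particular, the spaces $E_t=\ker(T_1-t)$ satisfy $UE_t\subset E_{2-t}$ and $WE_t\subset E_{-2-t}$.
\end{lemma}

\subsection{The geodesic flow}\label{sec:flow}
Here and in Sections \ref{sec:xray} and \ref{sec:isol} we assume, after rescaling, that $a>b=1>c$. We identify $T^*S^3$ with $S^3\times\operatorname{Im}\mathbb H$ by left translations and put $A=\operatorname{diag}(a^2,1,c^2)$. The geodesic flow $\Phi_t$ is given by Euler's equations
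\begin{equation}\label{eq:euler}
\dot x=x\,(Ap),\qquad \dot p=[p,Ap]=2p\times Ap.
\end{equation}
It preserves
$$m=xpx^{-1},\qquad q=p_1^2+p_2^2+p_3^2,\qquad Q=\langle Ap,p\rangle-q=\ell_+\ell_-,$$
where $\ell_\pm=\sqrt{a^2-1}\,p_1\pm\sqrt{1-c^2}\,p_3$. We have
\begin{equation}\label{eq:ell}
\dot\ell_\pm=\mp\omega_0\,p_2\,\ell_\pm,\qquad \omega_0=2\sqrt{(a^2-1)(1-c^2)}.
\end{equation}
At unit speed, $Q=1-q$, and there are three kinds of geodesics.
\begin{itemize}
\item On a \emph{principal} geodesic, $p$ is a constant multiple of $\ii$, $\jj$, or $\kk$. The equilibria $\pm\jj$ are hyperbolic, and the others are elliptic.
\item The set $Q=0$ consists of two great circles $S_1,S_2$ through $\pm\jj$. They contain four \emph{heteroclinic arcs}. Those in one circle run from $\jj$ to $-\jj$, and those in the other run back.
\item On all remaining geodesics, which we call \emph{regular}, $p$ is periodic and encircles the axis $\ii$ or $\kk$.
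\end{itemize}
For $a^{-2}<q<1$, the point $(p_2,p_3)$ moves on the ellipse $(a^2-1)p_2^2+(a^2-c^2)p_3^2=a^2q-1$. Parametrizing it by an angle gives the period
$$\tau(q)=\frac12\int_0^{2\pi}\bigl((a^2-1)(1-c^2q)\cos^2\phi+(a^2-c^2)(1-q)\sin^2\phi\bigr)^{-1/2}d\phi .$$
For $1<q<c^{-2}$, interchange $a$ and $c$. Thus $\tau$ is smooth with $\tau'\ne0$ on $[a^{-2},c^{-2}]\setminus\{1\}$, and
\begin{equation}\label{eq:tau}
\tau\asymp-\log|1-q|,\qquad |\tau'|\asymp|1-q|^{-1}\qquad(q\to1).
\end{equation}
Since $m$ is constant, $x(t+\tau)=\exp(\theta m/\sqrt q)\,x(t)$ for an angle $\theta(q)$, which we choose continuously on both intervals. The first variation of arc length gives
\begin{equation}\label{eq:theta}
\tau'=\sqrt q\,\theta'.
\end{equation}
Hence $\theta'\neq0$, and $|\theta|\to\infty$ as $q\to1$. A regular geodesic is closed if and only if $\theta\in\pi\mathbb Q$. In particular, the set of lengths of closed geodesics is discrete.

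\section{The smallest Dirac eigenvalues}\label{sec:smallest}

We call the $n$ largest eigenvalues $x_{n,1}\le\dots\le x_{n,n}$ of $D_n'$ its \emph{upper} eigenvalues, and the other $n+2$ its \emph{lower} eigenvalues. We first separate the two groups using the eigenspaces of the round metric. A comparison with the round metric is also used in \cite{HL}, for the curl operator.

\begin{lemma}\label{lem:gap}
The upper eigenvalues are at least $s+(n-1)c$. The lower eigenvalues are at most $a-b-nc$.
\end{lemma}

\begin{proof}
Let $S=T_1+T_2+T_3-1$ and $K_\ell=T_\ell-1$. Since $S=K_1+U$, Lemma~\ref{lem:UW} and its cyclic versions give $S^2=N^2$ and $SK_\ell+K_\ell S=2K_\ell^2$. As $\Tr S=-2N$, the eigenvalues $N$ and $-N$ of $S$ have multiplicities $n$ and $n+2$. For a unit vector $v$ with $Sv=\pm Nv$ we obtain
$$\langle D_n'v,v\rangle=s\pm\tfrac1N\bigl(a|K_1v|^2+b|K_2v|^2+c|K_3v|^2\bigr),\qquad \sum_\ell|K_\ell v|^2=N^2\mp2N.$$
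For the upper sign, the bracket is at least $cN(N-2)$. For the lower sign it is at least $2bN+cN^2$, because $|K_3v|\le N$. Now apply the min-max principle.
\end{proof}

From now on we write $D_n'=aT_1+\beta U+\gamma W$, where $\beta=\frac{b+c}2>\gamma=\frac{b-c}2\ge0$.

\begin{lemma}\label{lem:neg}
For even $n\ge2$, the lower eigenvalues are negative.
\end{lemma}

\begin{proof}
This holds for $a=b=c$, so by continuity it suffices to show that $D_n'$ is always invertible. By Lemma~\ref{lem:UW}, $D_n'$ is block tridiagonal along the chain
$$\cdots\ E_{-4}\overset W\longleftrightarrow E_2\overset U\longleftrightarrow E_0\overset W\longleftrightarrow E_{-2}\overset U\longleftrightarrow E_4\ \cdots$$
The $j$-th link on either side of $E_0$ is $l_j$ times an isometry, where $l_j^2=N^2-(2j-1)^2$. Gaussian elimination from both ends produces scalar pivots $\pm f_j^\pm$ on $E_{\pm2j}$, with $f^\pm_{n/2}=na$ and
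$$f_j^+=2ja+\gamma^2l_{j+1}^2/f_{j+1}^-,\qquad f_j^-=2ja+\beta^2l_{j+1}^2/f_{j+1}^+.$$
By descending induction, $0<f_j^+\le f_j^-$. So the last pivot $l_1^2(\gamma^2/f_1^--\beta^2/f_1^+)$, on $E_0$, is nonzero as well.
\end{proof}

\begin{remark}\label{rem:small}
The cases $n\le3$ are computed in \cite[Section 3]{KS}. We have $D_0'=0$. The eigenvalues of $D_1'$ are $s$, $2a-s$, $2b-s$, $2c-s$. Those of $D_2'$ are the roots of the cubic in Theorem~\ref{thm:first}, so $x_{2,1}=\nu_0$. With $u=a^2+b^2+c^2+ab+bc+ca$, the upper eigenvalues of $D_3'$ are
$$\nu_1=s-2a+2\sqrt{u-2bc},\quad \nu_1'=s-2b+2\sqrt{u-2ca},\quad \nu_1''=s-2c+2\sqrt{u-2ab}.$$
All three square roots exceed $b$. The first therefore exceeds the second by at most $a-b$, and the third by at most $a-c$. Hence $x_{3,1}=\nu_1$.
\end{remark}

\begin{lemma}\label{lem:next}
We have $x_{n,1}>\nu_0$ for even $n\ge4$, and $x_{n,1}>\nu_1$ for odd $n\ge5$.
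\end{lemma}

\begin{proof}
If $a=b=c$, then $x_{n,1}=(n+2)a$. So let $a>c$.

For even $n$, compress $D_n'$ to $\bigoplus_{t\ge0}E_t$. The compression has the double eigenvalues $4a,6a,\dots,na$ and $a\pm\sqrt{a^2+\beta^2n(n+2)}$. By the min-max principle,
$$x_{n,1}\ge\min\bigl\{4a,\ a+\sqrt{a^2+6(b+c)^2}\bigr\}.$$
This exceeds $\nu_0$, because
$$\nu_0(\nu_0-2a)=\frac{4(b^2+c^2)\nu_0+16abc}{\nu_0+2a}\le4(b^2+c^2)<\min\{8a^2,6(b+c)^2\}.$$

For odd $n$, compress to $\bigoplus_{t\ge-1}E_t$. Since $U$ and $W$ are traceless, $U|_{E_1}$ and $W|_{E_{-1}}$ each have both eigenvalues $\pm N$. So the compression splits into the double eigenvalues $5a,\dots,na$, the eigenvalues $a\pm\beta N$, and the two blocks
$$\begin{pmatrix}3a&\beta\sqrt{N^2-4}\\ \beta\sqrt{N^2-4}&-a\pm\gamma N\end{pmatrix}.$$
Thus $x_{n,1}\ge\min\{5a,\,a+3(b+c),\,y_N\}$, where $y_N$ is the solution $y>3a$ of
$$y-3a=\beta^2(N^2-4)/(y+a+\gamma N).$$
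The right hand side increases with $N$, so $y_N>y_4=\nu_1'\ge\nu_1$. Finally, $u-2bc\le4a^2$ gives $\nu_1<5a$, and $u-2bc<s^2$ gives $\nu_1<a+3(b+c)$.
\end{proof}

\begin{proposition}\label{prop:cross}
For fixed $a\ge b$ and $1\le j\le n$, there is exactly one $c\in(0,b]$ with $x_{n,j}=C$.
\end{proposition}

\begin{proof}
Let $v$ be a unit eigenvector for $x=x_{n,j}$, and let $y_\ell=\langle T_\ell v,v\rangle$. By \eqref{eq:anti},
$$xy_1=a|T_1v|^2+by_3+cy_2,$$
and cyclically. Since $x\ge s$, the smallest $y_\ell$ cannot be negative. So $y_3\ge0$, and by first order perturbation theory $x_{n,j}$ is nondecreasing in $c$. On the other hand, $C$ decreases strictly from $\infty$ on $(0,ab/\sqrt{a^2+b^2}\,]$. From there to $c=b$ it increases, and so satisfies $C\le a+b^2/(2a)<s\le x_{n,j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By the above, the spectrum of $D^{\alpha_0}$ consists of the double eigenvalue $-C$, eigenvalues below $-C$, and eigenvalues whose minimum is $\nu_0-C>-C$. This proves the statements on $D^{\alpha_0}$.

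The spectrum of $D^{\alpha_1}$ consists of the double eigenvalue $\mu$, eigenvalues which are at most $2a-s-C$, and eigenvalues whose minimum is $\nu_1-C$. We have $C>a$ and $2C\ge s$, with equality only if $a=b=c$ \cite[Section 3]{KS}. Hence $2a-s-C<-|\mu|$, and $-C\le-|\mu|$ with equality only in the round case. Moreover, $\nu_i-C>\mu$ by Lemma~\ref{lem:gap}. So $\nu_i-C\ge|\mu|$ if $2C\le s+\nu_i$, strictly so if this inequality is strict, and $|\nu_i-C|<|\mu|$ otherwise. This proves the statements on $\lambda_{\min}$ and the multiplicities.

The kernel of $D$ is nontrivial exactly when some $x_{n,j}$ equals $C$. By Proposition~\ref{prop:cross} and Lemma~\ref{lem:gap}, this happens for a sequence of values $c$ tending to $0$, the largest of which satisfies $\mu=0$. Since
$$\frac{2\mu}{abc}=\frac2{ab}+\frac2{bc}+\frac2{ca}-\frac1{a^2}-\frac1{b^2}-\frac1{c^2},$$
Heron's factorization shows that $\mu=0$ means $c^{-1/2}=a^{-1/2}+b^{-1/2}$.
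\end{proof}

\begin{remark}
We have $\scal=8(a^2+b^2+c^2-C^2)$, $\nu_0^2>4(a^2+b^2+c^2)$, and $\nu_i>s$. So $\scal>0$ implies all three strict inequalities, and we recover the first theorem of \cite{KS}.
\end{remark}

\section{Integrals over closed geodesics}\label{sec:xray}

We regard a symmetric $2$-tensor $h$ as the function $h(x,p)=h(\dot x,\dot x)$ on $T^*S^3$. The Lie derivatives of $\gabc$ are then the derivatives along $\Phi_t$ of the functions which are linear in $p$. The goal of this section is:

\begin{theorem}\label{thm:xray}
Let $h$ be a smooth, divergence-free symmetric $2$-tensor on $(S^3,\gabc)$ whose integral over each regular closed geodesic is zero. Then $h=\mathcal L_\xi\gabc+\langle w,m\rangle p_2$ for some smooth vector field $\xi$ and some $w\in\R^3$.
\end{theorem}

Fix $n$, and let $\PP$ be the space of $V_n$-valued polynomials in $p$. It is a graded module over $\Lambda=\C[q,Q]$. The operator
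$$XF=dF([p,Ap])+\pi_*(Ap)F$$
is $\Lambda$-linear of degree one, and $\frac d{dt}\pi(x)F(p)=\pi(x)(XF)(p)$ along \eqref{eq:euler}. We identify $\C^3=\mathfrak{sl}_2(\C)$ with $S^2\C^2$ and put $Y(p)=p^{n/2}\in V_n$ for even $n$, and $Y=0$ for odd $n$. Then $\pi(x)Y(p)=Y(m)$, so $XY=0$.

Let $\KK\subset\PP$ be the graded submodule of those $H$ for which $\pi(x)H(p)$ has integral zero over all regular closed geodesics, of any speed. It contains $X\PP$ and, by \eqref{eq:ell}, also $p_2Y$. We will show that $\KK$ has zero image in
$$\MM=\PP/(X\PP+\Lambda p_2Y).$$

\begin{lemma}\label{lem:meln}
For homogeneous $H\in\KK$ there is $r\ge0$ with $q^rH\in X\PP+\Lambda p_2Y+Q\KK$.
\end{lemma}

\begin{proof}
It suffices to find $F\in\PP$ and $\kappa\in\C$ with $H=XF+\kappa p_2Y$ on $S_1\cup S_2$. Indeed, we can then keep the terms of the same parity as $H$ and make them homogeneous using powers of $q$. The difference of the two sides vanishes on both planes $\ell_\pm=0$, so it equals $QH'$ for some $H'\in\PP$. Since $Q$ is a nonzero constant on each regular geodesic, $H'\in\KK$.

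\emph{Step 1.} At $p=\pm\jj$ we have $XF=\pm\pi_*(\jj)F$, and $V_n=\pi_*(\jj)V_n\oplus\C Y(\jj)$. So we can write $H=XF+\kappa p_2Y+\kappa'Y+H_1$ with $H_1(\pm\jj)=0$. The mean of $|H_1|$ over a regular geodesic tends to $0$ as $q\to1$, whereas the mean of $\pi(x)Y$ is $Y(m)$. Hence $\kappa'Y=0$, and we may assume $H(\pm\jj)=0$.

\emph{Step 2.} Lift each heteroclinic arc $\gamma$ to a geodesic with $m=\jj$, and put $I_\gamma=\int_\R\pi(x)H(p)\,dt$. We use a subscript $k$ for the component in $V_n$ on which $\pi(e^{\psi\jj})$ acts by $e^{ik\psi}$. We claim that for adjacent arcs $\gamma,\gamma'$,
\begin{equation}\label{eq:meln}
(I_\gamma)_k=0\quad(k\ne0),\qquad (I_\gamma)_0+(I_{\gamma'})_0=0.
\end{equation}
These statements do not depend on the lifts.

Consider the regular geodesics with $m=\sqrt q\,\jj$ and $p_2(0)=0$ for which $p$ lies in the region between $\gamma$ and $\gamma'$. Choose them to converge to a lift of $\gamma$ as $q\to1$. Let $\mathbf e\in\{\ii,\kk\}$ be the axis of the region. The map $(x,p)\mapsto(x\mathbf e^{-1},\mathbf ep\mathbf e^{-1})$ preserves the flow and $m$, and it shifts $p(t)$ by half a period. Therefore
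$$x(t+\tau/2)=e^{\psi\jj}x(t)\mathbf e^{-1},\qquad\text{where }\theta\equiv2\psi+\pi \pmod{2\pi}.$$
By \eqref{eq:ell}, $|H(p(t))|$ decays exponentially on $|t|\le\tau/4$, uniformly for $q$ near $1$. So for suitable lifts,
$$\int_{-\tau/4}^{3\tau/4}\pi(x)H(p)\,dt=I_\gamma+\pi(e^{\psi\jj})I_{\gamma'}+o(1)\qquad(q\to1).$$
If $\theta\in\pi\mathbb Q$ and $e^{ik\theta}=1$, the geodesic is closed and every period contributes the same $k$-th component. That component therefore vanishes. Such $\theta$ occur for $q$ arbitrarily close to $1$. For $k\ne0$, the corresponding numbers $e^{ik\psi}$ alternate between two opposite values. This gives \eqref{eq:meln}.

\emph{Step 3.} Parametrize $S_1$ by $p=\jj\cos\phi+u\sin\phi$, and put $v=\jj\times u$ and $r_\phi=\exp(-\phi v/2)$. Then $Ap=p-\frac\omega2v\sin\phi$ with $\omega=\pm\omega_0$. The equations \eqref{eq:euler} are solved by $\dot\phi=\omega\sin\phi$ and $x=e^{t\jj}r_\phi$. For $G=\pi(r_\phi)F$ and $\tilde H=\pi(r_\phi)H$, the equation $XF=H$ on $S_1$ becomes
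$$\omega\sin\phi\;G_k'+ikG_k=\tilde H_k .$$

Let $k\ne0$. The singular points $\phi\in\pi\Z$ are regular, with nonzero imaginary exponents. So near each of them there is a unique holomorphic solution, and it vanishes at that point. Along an arc, the solutions coming from its two ends are
$$e^{-ikt}\int_{-\infty}^te^{ikt'}\tilde H_k\,dt'\quad\text{and}\quad -e^{-ikt}\int_t^\infty e^{ikt'}\tilde H_k\,dt'.$$
They agree by \eqref{eq:meln}. We thus obtain an entire solution with $G_k(\phi+2\pi)=(-1)^nG_k(\phi)$. It is of exponential type by Gronwall's inequality.

For $k=0$, the function $\tilde H_0/(\omega\sin\phi)$ is a trigonometric polynomial. Its mean is zero, because opposite arcs have the same $(I_\gamma)_0$ by \eqref{eq:meln}. Let $G_0$ be its primitive with $G_0(0)=0$.

Now $F_1=\pi(r_\phi)^{-1}G$ is a trigonometric polynomial which solves $XF_1=H$ on $S_1$. Construct $F_2$ on $S_2$ in the same way. Both vanish at $\jj$. They agree at $-\jj$ by the second part of \eqref{eq:meln}, since the two circles are traversed in opposite directions. A polynomial on $S_1$ which vanishes at $\pm\jj$ is divisible there by the linear form defining $S_2$. Hence $F_1$ and $F_2$ are the restrictions of a single polynomial.
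\end{proof}

\begin{remark}\label{rem:base}
The equations $q=Q=0$ define four distinct lines in $\C^3$, namely
$$p_1^2:p_2^2:p_3^2=(c^2-1):(a^2-c^2):(1-a^2).$$
The two conics meet transversally. So $(q,Q)$ is the ideal of these lines, and polynomials of any degree $d\ge2$ can be prescribed on them arbitrarily. On each line, $[p,Ap]$ is a nonzero multiple of $p$, so there is a point $p_*$ with $[p_*,Ap_*]=p_*\neq0$. Then $Ap_*$ has the eigenvalues $\pm\frac12$ on $\C^2$. For $F$ homogeneous of degree $d$,
$$(XF)(p_*)=\bigl(d+\pi_*(Ap_*)\bigr)F(p_*),$$
and the matrix in brackets is invertible if $d>n/2$. Thus every homogeneous element of large degree lies in $X\PP+q\PP+Q\PP$. In particular, $\MM$ is finitely generated over $\Lambda$.
\end{remark}

In the next two lemmas, $\{R,R'\}$ is any basis of $\C q+\C Q$. Since $a,1,c$ are distinct, $R$ has rank at least two.

\begin{lemma}\label{lem:flat}
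If $F$ is homogeneous and $XF\in R\PP$, then $F\in R\PP+\Lambda Y$.
\end{lemma}

\begin{proof}
Let $d=\deg F$. If $d>n/2$, then $F$ vanishes on the four lines by Remark~\ref{rem:base}. So $F\equiv R'F_1$ modulo $R$, and $XF_1\in R\PP$. By induction we may assume $d\le n/2$.

We claim that $F(p)^2\in\C p^n\subset V_{2n}$ for all $p\ne0$ with $R(p)=0$. By density and scaling we may assume $R'(p)\ne0$ and $q(p)\in\{0,1\}$. The complex solution $p(t)$ through this point is meromorphic on $\C$, being given by possibly degenerate elliptic functions. Call $\psi(t)\in\C^2$ \emph{parallel} if $x(t)\psi(t)$ is constant. Since $\pi(x)F(p)$ is constant, $F(p(t))$ is a constant times a product of parallel vectors $v_1,\dots,v_n$. We may assume that it is nonzero.

Restrict to a line $t=t_0+i\sigma$, $\sigma\in\R$, which contains no pole. There $|p|$ is bounded below, because $R'$ is constant. Hence
\begin{equation}\label{eq:growth}
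|v_1|\cdots|v_n|\le\mathrm{const}\cdot|p|^{n/2}.
\end{equation}
Write $p=i\Theta$ and $Ap=i\Theta_A$. Parallel vectors satisfy $d\psi/d\sigma=\Theta_A\psi$. At any given $\sigma$, choose a unitary basis in which $\Theta=\left(\begin{smallmatrix}0&r\\q/r&0\end{smallmatrix}\right)$ with $r>0$, and let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The Hermitian part of $\Theta$ is $\frac12(r+q/r)J$. Since $A$ is real and $A\ge c^2$,
$$\re\Tr(\Theta_AJ)\ge c^2(r+q/r).$$

Suppose $q=1$. Take nonzero parallel $\psi_\pm$ with $\Theta\psi_\pm=\pm\psi_\pm$. They are proportional to $(r,\pm1)$, so
$$\frac d{d\sigma}\log\frac{|\psi_+|}{|\psi_-|}=\frac{2r}{1+r^2}\re\Tr(\Theta_AJ)\ge2c^2.$$
Moreover, $p$ is a constant multiple of $\psi_+\psi_-$. Letting $\sigma\to\pm\infty$ in \eqref{eq:growth}, we see that at most $n/2$ of the $v_j$ have a $\psi_+$-component, and at most $n/2$ have a $\psi_-$-component. This proves the claim for $q=1$.

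Suppose $q=0$. Take parallel $\psi,\chi$ with $\Theta\chi=\psi\ne0$. Then $p$ is a constant multiple of $\psi^2$, and
$$\frac d{d\sigma}\re\frac{\langle\chi,\psi\rangle}{|\psi|^2}=\frac1r\re\Tr(\Theta_AJ)\ge c^2.$$
So $|\chi|/|\psi|\to\infty$, and \eqref{eq:growth} forces all $v_j$ to be multiples of $\psi$. This proves the claim for $q=0$.

Thus $F^2=fp^n$, where $f$ is a holomorphic section of $\mathcal O(2d-n)$ over the projective conic $R=0$. This conic is reduced and connected. If $d<n/2$, then $f=0$, so $F\in R\PP$. If $d=n/2$, then $F$ is $Y$ times a holomorphic function on the conic, and this function is constant.
\end{proof}

\begin{lemma}\label{lem:torsion}
Multiplication by $R$ is injective on $\MM$.
\end{lemma}

\begin{proof}
Let $RH=XF+\lambda p_2Y$, with all terms homogeneous and $\lambda\in\Lambda$. After changing $H$ by an element of $\Lambda p_2Y$, we have $\lambda=\kappa R'^{\,j}$ with $\kappa\in\C$. We show that $\kappa=0$ if $n$ is even.

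By transversality, the curve $R=0$, $R'=1$ has a branch $p=\tilde p(z^2)/z$ with $\tilde p$ holomorphic and $\tilde p(0)=p_*$. On it, \eqref{eq:euler} makes $\dot z=-1+O(z^2)$ an even function of $z$. So the branch carries an odd solution $p(t)=-p_*/t+O(t)$. In the variable $t^2$, the equation $\dot x=x(Ap)$ has a regular singular point with the nonresonant exponents $\pm\frac14$. Hence $x$ has monodromy $-1$ around $t=0$, and $\pi(x)$ is single-valued. Along this solution,
$$\tfrac d{dt}\pi(x)F(p)=-\kappa\,p_2(t)\,Y(m).$$
Here $Y(m)$ is a nonzero constant, and $p_2$ has nonzero residue. So $\kappa=0$.

Thus $RH=XF$, whatever the parity of $n$. Lemma~\ref{lem:flat} gives $F\in RF_1+\Lambda Y$ for some $F_1$, and then $H=XF_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:xray}]
The image $\bar\KK$ of $\KK$ in $\MM$ is finitely generated by Remark~\ref{rem:base}. By Lemma~\ref{lem:meln}, $q^r\bar\KK\subset Q\bar\KK$ for some $r$. By the determinant trick, $\bar\KK$ is annihilated by an element of $\Lambda$ which is congruent to a power of $q$ modulo $Q$. Being graded, $\bar\KK$ is then annihilated by a nonzero homogeneous element, that is, by a product of linear forms in $q$ and $Q$. Lemma~\ref{lem:torsion} gives $\bar\KK=0$.

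For $v\in V_n$, let $H(p)=\int_{S^3}h(y,p)\pi(y)^{-1}v\,dy$. Then
$$\pi(x)H(p)=\int_{S^3}h(yx,p)\pi(y)^{-1}v\,dy.$$
So $H\in\KK$, and $H=XF+\lambda p_2Y$ with $F$ linear. The last term can have degree two only if $n=2$ and $\lambda$ is constant. By the Peter--Weyl theorem, the components of these functions $\pi(x)H(p)$ span a space containing the $V_n$-isotypical part of $h$ under left translations. For $n\ne2$, that part is therefore a Lie derivative of $\gabc$. It is also divergence-free, so it vanishes. The part with $n=2$ has the asserted form.
\end{proof}

\section{Local spectral determination of isometry class}\label{sec:isol}

Let $g=\gabc$, and suppose that Theorem~\ref{thm:isol} fails. By Ebin's slice theorem \cite{Eb}, there are then nonzero, $g$-divergence-free tensors $h_j\to0$ in $C^\infty$ such that the metrics $g+h_j$ have the same spectrum of $D^2$ as $g$.

For a metric $g+k$ near $g$, we trivialize the spinor bundle by the image of the frame $a\ii,b\jj,c\kk$ under $(1+k)^{-1/2}$, and we multiply spinors by the square root of the ratio of the volume densities. All Dirac operators then act on the same Hilbert space, compatibly with left translations. For tensors on $M$, let $\|\cdot\|_r$ be the Sobolev norm of order $r$.

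\subsection{Passage to an infinitesimal deformation}

\begin{lemma}\label{lem:limit}
Let $\eps_j=\|h_j\|_4$, and let $h_j^0$ be the average of $h_j$ over all left translations. Along a subsequence, $h_j/\eps_j$ and $h_j^0/\eps_j^2$ converge in $C^\infty$ to tensors $h\ne0$ and $k$.
\end{lemma}

\begin{proof}
The tensor $h^0_j$ is orthogonal to the Lie derivatives of $g$ along $\ii,\jj,\kk$. By \eqref{eq:euler}, these are nonzero multiples of $p_2p_3$, $p_3p_1$, $p_1p_2$. So $h_j^0$ is diagonal, that is, a variation of $(a,b,c)$. Note that a continuous linear functional which is invariant under left translations takes the same value on $h_j$ and on $h^0_j$.

The volume and the total scalar curvature are heat invariants of $D^2$ (see \cite[Section 4]{KS}). By Taylor's formula, the derivatives of $abc$ and of $\scal$ in the direction $h_j^0$ are therefore $O(\eps_j^2)$.

Next, let $\lambda\ne0$ be one of the eigenvalues of $D$ with $n\le1$. The corresponding space of eigenspinors in the $n$-th summand is invariant under left translations and independent of $(a,b,c)$. Let $\varphi$ belong to it. Let $D_j$ be the Dirac operator of $g+h_j$, and let $\Pi_j$ be the projection onto $\ker(D_j^2-\lambda^2)$. By isospectrality, $\Pi_j\varphi-\varphi=O(\eps_j)$, and hence
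$$\langle(D_j^2-D^2)\varphi,\varphi\rangle=\langle(D_j^2-D^2)\varphi,\varphi-\Pi_j\varphi\rangle=O(\eps_j^2).$$
Taking the trace over the space, we see that the derivative of $\lambda$ in the direction $h_j^0$ is $O(\eps_j^2)$, too.

For $D$ and $D^{\alpha_0}$ we take $\lambda=-C$. The elementary symmetric polynomials in $a^2,b^2,c^2$ are $C^2+\scal/8$, $2abc\,C$, and $(abc)^2$, and they are local coordinates because $a,b,c$ are distinct. For $D^{\alpha_1}$ we take the three negative eigenvalues $2a-s-C$, $2b-s-C$, $2c-s-C$, and the local coordinates $a-b$, $b-c$, $abc$. In all cases we conclude that $h_j^0=O(\eps_j^2)$.

The leading terms of the heat invariants $a_r$ of Laplace type operators were computed by Branson, Gilkey, and \O rsted \cite{BGO}. For $D^2=\nabla^*\nabla+\frac14\scal$ in dimension three, their formula reads
$$a_r=c_r\int_M\Bigl((2r-1)|\nabla^{r-2}\Ric|^2-\tfrac r2|\nabla^{r-2}\scal|^2+\cdots\Bigr),\qquad c_r\ne0.$$
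The omitted terms have the same weight $2r$ and are at least cubic in the curvature and its derivatives. So the Hessian of $a_r/c_r$ has order $2r$, and only the displayed terms enter its principal symbol. These terms are at least $\frac{r-2}2|\nabla^{r-2}\Ric|^2$. On tensors $v$ with $v(\xi,\cdot)=0$, the symbol $\frac12(|\xi|^2v+(\Tr v)\,\xi\otimes\xi)$ of the linearized Ricci tensor is injective.

For $r\ge3$, G\aa rding's inequality therefore bounds the Hessian on divergence-free $v$ from below by $\delta_r\|v\|_r^2-K_r\|v\|_0^2$, with $\delta_r>0$. The same holds at all metrics sufficiently $C^\infty$-close to $g$. Now $a_r(g+h_j)=a_r(g)$ and $da_r(h_j)=da_r(h_j^0)=O(\eps_j^2)$. So Taylor's formula gives $\|h_j\|_r=O(\eps_j)$ for every $r$. The lemma follows from Rellich's theorem.
\end{proof}

The tensor $h$ is divergence-free. We will obtain a contradiction by showing that $h=0$.

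Consider the metrics $g+\eps h+\eps^2k$ and the associated first order pseudodifferential operators $(D^2+1)^{1/2}$. Let $P,\dot P,\ddot P$ be their value and their first two derivatives at $\eps=0$. The principal symbol of $\dot P$ on the unit cotangent bundle is the scalar $-h/2$. Let $(\varphi_\alpha)$ be an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_\alpha$.

\begin{lemma}
For every Schwartz function $f$,
\begin{equation}\label{eq:second}
\sum_\alpha f(\lambda_\alpha)\ddot P_{\alpha\alpha}+\sum_{\alpha,\beta}\frac{f(\lambda_\alpha)-f(\lambda_\beta)}{\lambda_\alpha-\lambda_\beta}\,|\dot P_{\alpha\beta}|^2=0,
\end{equation}
where the quotient means $f'(\lambda_\alpha)$ if $\lambda_\alpha=\lambda_\beta$.
\end{lemma}

\begin{proof}
By Weyl's law and $\|\dot P\varphi_\alpha\|=O(\lambda_\alpha)$, the left hand side is continuous in $f$. It involves only the values of $f$ and $f'$ on the spectrum. So we may assume $f=\phi'$, where $\phi\in C_c^\infty(\R)$ is polynomial near each eigenvalue. Then $I=\Tr\phi((D^2+1)^{1/2})$ is a smooth functional of the metric near $g$, and it is invariant under left translations. Hence
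$$0=I(g+h_j)-I(g)=dI(h_j^0)+\tfrac12d^2I(h_j,h_j)+O(\eps_j^3).$$
In the limit, $2\,dI(k)+d^2I(h,h)=0$. By second order perturbation theory, this is \eqref{eq:second}.
\end{proof}

\subsection{Averages over invariant tori}
Each regular geodesic lies on a $2$-torus in the unit cotangent bundle, swept out by the flow and the left translations $\exp(\R m)$. For a given $m$, there are two such tori, distinguished by the sign of $p_1$ or $p_3$.

\begin{lemma}\label{lem:tori}
The average of $h$ vanishes on each of these tori, and on each elliptic principal geodesic.
\end{lemma}

\begin{proof}
The values of $f$ and $f'$ at finitely many eigenvalues can be prescribed independently in \eqref{eq:second}. It follows that $\dot P_{\alpha\beta}=0$ whenever $\lambda_\alpha=\lambda_\beta$, and that
$$\sum_{\lambda_\alpha\le\lambda<\lambda_\beta}\frac{|\dot P_{\alpha\beta}|^2}{\lambda_\beta-\lambda_\alpha}=\frac12\sum_{\lambda_\alpha\le\lambda}\ddot P_{\alpha\alpha}=O(\lambda^4).$$
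All terms on the left are nonnegative. Taking $\lambda$ just above and just below a given $\lambda_\alpha$, we get
$$\sum_{\beta:\,\lambda_\beta\ne\lambda_\alpha}|\dot P_{\alpha\beta}|^2/|\lambda_\beta-\lambda_\alpha|=O(\lambda_\alpha^4).$$
Let $B$ be a pseudodifferential operator of order zero with scalar principal symbol $\sigma_B$, such that $[P,B]$ is smoothing. By the Cauchy--Schwarz inequality,
$$|\langle\dot PB\varphi_\alpha,\varphi_\alpha\rangle|^2\le O(\lambda_\alpha^4)\sum_\beta|\lambda_\beta-\lambda_\alpha||B_{\beta\alpha}|^2\le O(\lambda_\alpha^4)\,\|B\varphi_\alpha\|\,\|[P,B]\varphi_\alpha\|.$$
This decays rapidly. The local Weyl law then shows that $h\sigma_B$ has integral zero with respect to the Liouville measure.

The self-adjoint generators $J_\ell$ of the left translations commute with $P$, and their principal symbols are the components of $m$. Take
$$B=\chi\cdot\phi_0\bigl((J_1^2+J_2^2+J_3^2)P^{-2}\bigr)\cdot\phi_1(J_1P^{-1},J_2P^{-1},J_3P^{-1}).$$
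Here $\phi_1$ is a polynomial, and $\phi_0$ is smooth and supported in a compact subinterval of $(a^{-2},1)$ or $(1,c^{-2})$. The preimage of this subinterval under $q$ has two components. The operator $\chi$ is microlocally the identity near one of them and zero near the other. Then $[P,B]$ is smoothing, and $\sigma_B$ equals $\phi_0(q)\phi_1(m)$ on the chosen component and zero elsewhere. Varying these choices proves the statement on the tori. The elliptic principal geodesics are limits of tori.
\end{proof}

\subsection{The second variation of the wave trace}
Let $L$ be the length of a closed geodesic of $M$. Let $\rho\in C_c^\infty(0,\infty)$ equal $1$ near $L$, with no other such length in its support. We insert $f(x)=\int\rho(t)e^{it(\lambda-x)}dt$ in \eqref{eq:second}. By Duhamel's formula, we obtain for all $\lambda$
\begin{equation}\label{eq:wave}
\int\rho(t)e^{it\lambda}\Tr\bigl(B(t)e^{-itP}\bigr)dt=0,\qquad B(t)=i\ddot P+\dot P\int_0^te^{-iuP}\dot Pe^{iuP}du.
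\end{equation}
By Egorov's theorem, $B(t)$ is a smooth family of pseudodifferential operators of order two. Its principal symbol on the unit cotangent bundle is the scalar
$$\sigma_t=\tfrac14\,h\int_0^th\circ\Phi_{-u}\,du .$$

\begin{remark}\label{rem:DG}
We use the trace formula of Duistermaat and Guillemin \cite[Theorem 4.5]{DG}; see \cite{Sa} for Dirac operators. The factor $B(t)$ just multiplies the principal symbol of $e^{-itP}$ by $\sigma_t$. Up to $O(\lambda^{-\infty})$, the integral in \eqref{eq:wave} is a sum of contributions of the components $Z$ of the fixed point set of $\Phi_L$ in the unit cotangent bundle. Suppose that $Z$ is clean, that is, a manifold with $TZ=\ker(d\Phi_L-1)$, and let $d=\dim Z$. As $\lambda\to\infty$, its contribution is
\begin{equation}\label{eq:DG}
\kappa_d\,e^{iL\lambda}\lambda^{(d+3)/2}\Bigl(i^{-\ind}\int_Z\Tr(\hol)\,\sigma_L\,d\mu_Z+O(\lambda^{-1})\Bigr).
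\end{equation}
Here $\kappa_d\ne0$ is universal, $\ind$ is the Morse index, $\hol\in\SU(2)$ is the spinor holonomy, and $d\mu_Z$ is a positive invariant density. If $Z$ is a hypersurface with transversal vector $v$, then $d\mu_Z$ is the Liouville density contracted with $v$, times $|\Omega(v,d\Phi_Lv-v)|^{-1/2}$, where $\Omega$ is the symplectic form.
\end{remark}

There are finitely many components $Z$. The geodesics in one component are left translates of each other, so $\Tr(\hol)$ is constant on it. The principal geodesics form components of dimension three. Such a component is clean if the linearized flow of $p$ at time $L$ has no nonzero fixed vector. This always holds in the hyperbolic case, but it can fail in the elliptic case.

\begin{lemma}\label{lem:ell}
An elliptic principal component $Z$ contributes $O(\lambda^{13/4})$. It contributes $O(\lambda^{11/4})$ if $\sigma_t(\Phi_tz)=O(\dist(\Phi_tz,z))$ for $(t,z)$ near $\{L\}\times Z$.
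\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tori}, $\sigma_L$ vanishes on $Z$. So a clean $Z$ contributes $O(\lambda^2)$.

Otherwise $L=l\,\tau(q_0)$ with $l\in\Z$, where $q_0=q|_Z$. Let $y\in\R^2$ be the two components of $p$ which vanish on $Z$, so that $|q-q_0|\asymp|y|^2$. By \eqref{eq:theta}, $\Phi_{l\tau(q)}$ fixes $p$ and moves $x$ in the direction $xp$, by a distance $\asymp|y|^2$. Flowing for an additional short time $u$ moves $p$ by $\asymp|u||y|$. It moves $x$ by $\asymp|u|$ in the direction $\pm xp$, up to $O(|u||y|)$. Therefore
\begin{equation}\label{eq:cubic}
\min_{t\text{ near }L}\dist(\Phi_tz,z)\asymp|y|^3 .
\end{equation}

In suitable local coordinates, $B(t)e^{-itP}$ is microlocally an oscillatory integral with phase $\psi(t,x,\eta)-\langle x',\eta\rangle$, where $\Phi_t(\psi_\eta,\eta)=(x,\psi_x)$ \cite[Section 25.3]{Ho}. Take the trace, and apply stationary phase in $t$ and $|\eta|$. The contribution of $Z$ becomes a finite sum of integrals
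$$\lambda^4\int e^{i\lambda S(z)}\bigl(b_0(z)+\lambda^{-1}b_1(z,\lambda)\bigr)dz$$
over small pieces of the unit cotangent bundle, with $b_1$ bounded in $C^\infty$. Here $z=(\psi_\eta,\eta)$, and $t=S(z)$ solves $\langle\eta,x-\psi_\eta\rangle=0$. In other words, $S(z)$ is the return time to a hyperplane transversal to the geodesic. The amplitude $b_0$ is a smooth multiple of $\sigma_S(\Phi_Sz)$.

The size of $dS$ is that of $(\psi_x-\eta,\psi_\eta-x)$, so $|dS|\asymp\dist(\Phi_Sz,z)\asymp|y|^3$ by \eqref{eq:cubic}. Hence $S-L=O(|y|^4)$, and so $|\partial_yS|\asymp|y|^3$. For a smooth amplitude which is $O(|y|^j)$, the $y$-integral is then $O(\lambda^{-(2+j)/4})$: estimate directly for $|y|\le\lambda^{-1/4}$, and integrate by parts on the dyadic annuli outside. We apply this with $j=0$ for $b_1$, and with $j=1$, respectively $j=3$, for $b_0$.
\end{proof}

Different families of closed geodesics may have the same length, and their contributions could cancel. We exclude this by passing to high iterates.

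\begin{proposition}\label{prop:regular}
The integral of $h$ over each regular closed geodesic is zero.
\end{proposition}

\begin{proof}
Let $Z$ be a component of a level set of $q$ consisting of regular closed geodesics, of primitive length $L_Z$. Then $\dim Z=4$. Let $L=lL_Z$ with $l\in\mathbb N$, and let $v$ be tangent to the unit cotangent bundle with $dq(v)=1$. Differentiating the identity $\Phi_\tau(x,p)=(x\exp(\theta p/\sqrt q),p)$, iterated $L/\tau$ times, gives
$$d\Phi_Lv-v=\tfrac L\tau\,(\theta'\,\Xi-\tau'\,\dot\Phi).$$
Here $\Xi$ is the Hamiltonian vector field of $\sqrt q$, and $\dot\Phi$ is the geodesic vector field. By \eqref{eq:theta}, $|\Omega(v,d\Phi_Lv-v)|=L|\tau'|/(2q\tau)\ne0$. So $Z$ is clean. Writing $\langle h\rangle$ for the mean of $h$ over each closed geodesic, we get
$$\int_Z\sigma_L\,d\mu_Z=\tfrac14\sqrt L\,\beta_Z,\qquad \beta_Z=\Bigl(\frac{2q\tau}{|\tau'|}\Bigr)^{1/2}\int_Z\langle h\rangle^2\,\frac{d\,\mathrm{Liouville}}{dq}\ \ge0.$$
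The number $\beta_Z$ does not depend on $l$, and we must show that it is zero. The principal components contribute $o(\lambda^{7/2})$ to \eqref{eq:wave}, by \eqref{eq:DG} and Lemma~\ref{lem:ell}. So for every $L$,
\begin{equation}\label{eq:cancel}
\sum_{Z:\ L\in\mathbb NL_Z}i^{-\ind}\,\Tr(\hol)\,\beta_Z=0,
\end{equation}
where index and holonomy refer to the iterates of length $L$.

We claim that $\sum_Z\beta_Z<\infty$, the sum being over all families. Let $e$ be the denominator of $\theta/2\pi$ on $Z$. The lifted closed geodesics in $S^3$ are invariant under the subgroup of order $e$ of the circle $\exp(\R m)$. The mean of the smooth function $h$ over this subgroup differs from its mean over the circle by $O(e^{-2})$, uniformly. Hence $\langle h\rangle=O(e^{-2})$ by Lemma~\ref{lem:tori}. The total mass of $d\,\mathrm{Liouville}/dq$ on $Z$ is a constant times $\tau$. By \eqref{eq:tau} and \eqref{eq:theta}, there is thus $\delta>0$ with
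$$\beta_Z=O\bigl(e^{-4}\tau^{3/2}|\tau'|^{-1/2}\bigr)=O\bigl(e^{-4}\exp(-\delta|\theta|)\bigr).$$
Each value of $\theta$ belongs to at most four families. So the families with denominator $e$ contribute $O(e^{-3})$, and the claim follows.

The linearized Poincar\'e map of a geodesic in $Z$ is the direct sum of the identity of $\R^2$ and a nontrivial shear of $\R^2$. Its only eigenvalue is $1$. The splitting numbers of the two blocks are $1$, and $0$ or $1$, respectively. By Bott's iteration formula (see \cite[Chapter 9]{Lo}), the $l$-th iterate therefore has index $l\,n_Z-s_Z$, with $n_Z\in\Z$ and $s_Z\in\{1,2\}$. In particular, $i^{-\ind}\in\{i,-1\}$ whenever $4$ divides $l$.

Now suppose that $\beta_{Z_0}>0$. Among the families with $L_Z/L_{Z_0}\in\mathbb Q$, choose a finite set $\mathcal Z\ni Z_0$ such that the remaining ones satisfy $\sum\beta_Z<\beta_{Z_0}/4$. By simultaneous Diophantine approximation, there is a common multiple $L$ of the numbers $4L_Z$, $Z\in\mathcal Z$, for which $\Tr(\hol)\ge1$ on all $Z\in\mathcal Z$. Multiply \eqref{eq:cancel} by $\exp(-3\pi i/4)$ and take real parts. This gives $0\ge\beta_{Z_0}/\sqrt2-\beta_{Z_0}/2$, a contradiction.
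\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isol}]
If $M=\SO(3)$, we lift $h$ to $S^3$. Proposition~\ref{prop:regular} and Theorem~\ref{thm:xray} give $h=\mathcal L_\xi g+\langle w,m\rangle p_2$. After averaging over $\pm1$, the field $\xi$ descends to $M$. By \eqref{eq:ell}, on the invariant set $Q\ne0$ the function $h$ is the derivative along the flow of a smooth function. Hence $\sigma_t(\Phi_tz)=O(\dist(\Phi_tz,z))$ locally uniformly on that set. So the regular components contribute $O(\lambda^{5/2})$ to \eqref{eq:wave}, and the elliptic ones contribute $O(\lambda^{11/4})$.

The two hyperbolic components $p=\pm\jj$ consist of the same geodesics with opposite orientations. They have the same index and the same $\Tr(\hol)$. Choose an iterate for which this trace is nonzero, and let $L$ be its length. On these components, $\langle h\rangle=\pm\langle w,m\rangle$. By \eqref{eq:DG}, the coefficient of $e^{iL\lambda}\lambda^3$ in \eqref{eq:wave} is therefore a nonzero multiple of $\int_{S^2}\langle w,m\rangle^2dm$. Thus $w=0$.

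So $h=\mathcal L_\xi g$. Since $h$ is divergence-free, $h=0$. This contradicts Lemma~\ref{lem:limit}.
\end{proof}

\end{document}
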